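\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\Db}{\overline D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dv}{div}

\title{Global well-posedness and regularity for planar unsteady flows of non-Newtonian fluids with a concentration-dependent power-law index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
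We study a model of synovial fluid in which the power-law index $p$ of a generalized Newtonian fluid depends on a concentration that is convected by the flow and diffuses. In the shear-thinning regime, strong solutions were known to exist only for a short time. On the two-dimensional torus we prove that they exist on every time interval, for data of any size, whenever $1<p^-\le p(\cdot)\le p^+<\infty$. The solution is unique among all Leray--Hopf solutions. At positive times its shear rate is bounded, and it is smooth if $p$ and the force are smooth. For the same range of exponents we obtain global smooth three-dimensional solutions near planar flows of arbitrary size.
\end{abstract}

\noindent\textbf{Keywords:} Synovial fluid, shear thinning, variable exponent, global regularity, weak--strong uniqueness

\smallskip
\noindent\textbf{AMS Classification:} 35Q35, 76A05, 76D03, 35B65

\section{Introduction}
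This paper concerns the global solvability, for large data, of the system
\begin{align}
\pa_tv+(v\cdot\nabla)v-\dv S(c,Dv)&=-\nabla\pi+f,\label{mom}\\
\dv v&=0,\\
\pa_tc+\dv(cv)-\Delta c&=0\label{con}
\end{align}
in $Q_T=\Omega\times I$, where $\Omega=\R^d/\Z^d$ and $I=[0,T]$. Our main interest is $d=2$. The unknowns are the velocity $v$, the pressure $\pi$ and the concentration $c$. The force $f$ and the initial values $v_0,c_0$ are given, and $Dv=\frac12(\nabla v+\nabla v^\top)$. The stress is
\[
S(c,D)=2\nu_0(1+|D|^2)^{\frac{p(c)-2}2}D,\qquad \nu_0>0,
\]
where $p:\R\to\R$ is Lipschitz continuous and
\begin{equation}\label{range}
1<p^-\le p(\cdot)\le p^+<\infty .
\end{equation}
With $\Db=(1+|D|^2)^{1/2}$, differentiation gives, for symmetric matrices $D$ and $B$,
\begin{equation}\label{P1}
\pa_DS\,B:B\ge K_1\Db^{p(c)-2}|B|^2,\qquad |\pa_DS|\le K_2\Db^{p(c)-2},\qquad
|\pa_cS|\le K_3\Db^{p(c)-2}|D|\log\Db ,
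\end{equation}
and integration along a segment gives
\begin{equation}\label{P2}
(S(c,D_1)-S(c,D_2)):(D_1-D_2)\ge K_4(1+|D_1|^2+|D_2|^2)^{\frac{p(c)-2}2}|D_1-D_2|^2 .
\end{equation}

For constant $p$ the theory goes back to Ladyzhenskaya \cite{Lad} and Lions \cite{Lio}, and weak solutions exist for $p>\frac{2d}{d+2}$ \cite{DRW}. In three dimensions, Diening and R\r u\v zi\v cka \cite{DR} constructed local strong solutions for $\frac75<p\le2$. On the two-dimensional torus the convective term is orthogonal to $\Delta v$, which gives a global bound for the enstrophy $\|\nabla v\|_{L^2}^2$ for every $p>1$ \cite{MNRR}. Kaplick\'y, M\'alek and Star\'a \cite{KMS} proved H\"older continuity of $\nabla v$ in that setting for $p>\frac43$.

An index depending on the concentration of hyaluronan was proposed for synovial fluid in \cite{HMPR}. For steady flows, Bul\'\i\v cek and Pust\v ejovsk\'a \cite{BP} obtained weak solutions when $p^->\frac d2$, and Abbatiello, Bul\'\i\v cek and Kaplick\'y \cite{ABK} obtained classical planar periodic solutions in the whole range \eqref{range}. For unsteady flows, Ko \cite{Ko} constructed global weak solutions when $p^->\frac{d+2}2$. Choi, Kang and Ko \cite{CKK1} constructed global strong solutions when $p^-\ge\frac{d+2}2$, with uniqueness in the plane if $p^+<\frac32p^-$.

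These unsteady results exclude shear thinning, which is the behavior the model was designed to describe. In \cite{CKK2}, Choi, Kang and Ko reached that regime locally in time, for $1<p^-\le p^+\le2$ if $d=2$ and for $\frac75<p^-\le p^+\le2$ if $d=3$. They raised the question of extending their solutions to arbitrary time intervals. We settle this question in two dimensions, for all exponents \eqref{range}, and we show that smooth data never develop singularities. In three dimensions one cannot expect the same theorem: the choice $p\equiv2$ is admissible, and the recent preprints \cite{OAI,LR} construct Navier--Stokes singularities with smooth forces. There we prove global regularity near large planar flows.

The main obstacle is that the coupling produces enstrophy, at a rate of order $|\nabla c|^2|Dv|^{p(c)}\log^2|Dv|$. When $p^-<2$, the energy inequality is too weak to bound $\nabla c$ first, as was done in \cite{CKK1}. We estimate $\nabla c$ and $\nabla v$ together. In the plane, the kinetic energy is a scale-invariant norm for the drift in \eqref{con}, so $c$ is uniformly H\"older continuous by \cite{SSSZ,FV}. From this we derive the sublinear bound
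\[
\sup_t\|\nabla c\|_{L^\infty}\le C\big(1+\sup_t\|\nabla v\|_{L^2}\big)^{1-\alpha},\qquad\alpha>0 .
\]
The gain $\alpha$ absorbs the logarithms and closes the enstrophy estimate without Gr\"onwall's inequality. De Giorgi--Nash estimates were applied to the concentration in \cite{BP,Ko,ABK}, and to Newtonian fluids with temperature-dependent viscosity in \cite{WZ}.

The second step is a pointwise bound for $Dv$. As in \cite{NS,KMS}, we first estimate $\pa_tv$. Near a point of maximal shear we then linearize the stress separately at each dyadic scale. The errors are quadratic, and therefore summable over the scales, in the spirit of Wente's inequality \cite{Wen}. The coarse scales cost only a logarithm, as in the Brezis--Gallou\"et inequality \cite{BG}.

Section \ref{sec:pre} contains the auxiliary results and the main theorems. The a priori estimates are derived in Section \ref{sec:est}. Existence and regularity are proved in Section \ref{sec:ex}, and uniqueness in Section \ref{sec:un}. Section \ref{sec:3d} treats three-dimensional flows, and Section \ref{sec:con} lists some remaining questions.

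\section{Preliminaries and main results}\label{sec:pre}
We identify $\Omega$ with $[-\frac12,\frac12]^d$, and write $\|\cdot\|_q$ and $\|\cdot\|_{m,q}$ for the norms of the periodic spaces $L^q$ and $W^{m,q}$. Velocities, pressures and forces have zero spatial mean. The subscript ``div'' marks solenoidal fields, and $\PP$ is the Leray projection. The letters $C$ and $k$ denote large and small positive constants, respectively. We use Korn's inequality freely, as well as the identities $\Delta v=2\dv Dv$ and $\|\nabla v\|_2^2=2\|Dv\|_2^2$. Put
\[
p_*=\min\{p^-,\tfrac32\},\qquad p_*'=\frac{p_*}{p_*-1}\ge3 .
\]
For a pair $(v,c)$ we write $\Db=(1+|Dv|^2)^{1/2}$ and
\[
V=\Db^{\frac{p(c)-2}2}Dv,\qquad \zeta=|V|(1+\log\Db),\qquad \mu(t)=\|\Db(t)\|_\infty .
\]
We also use the energies of \cite{DR,CKK2},
\[
\cI=\int_\Omega\Db^{p(c)-2}|\nabla Dv|^2\dx,\qquad \cJ=\int_\Omega\Db^{p(c)-2}|\pa_tDv|^2\dx,
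\]
and we set $G=\cI+\|V\|_{1,2}^2$. If $\pa$ is a first derivative in space or time, then \eqref{P1}, Young's inequality and the chain rule give
\begin{equation}\label{chain}
\pa\big(S(c,Dv)\big):\pa Dv\ge k\big(\Db^{p(c)-2}|\pa Dv|^2+|\pa V|^2\big)-C\zeta^2|\pa c|^2 .
\end{equation}

We need two known facts about linear parabolic equations.

\begin{lemma}[\cite{SSSZ}; see also \cite{FV}]\label{holder}
Let $d=2$, and let $b$ be a bounded, periodic, solenoidal field of zero mean with $\sup_t\|b(t)\|_2\le K$. There are $\alpha_0\in(0,1)$ and $C$, depending only on $K$, such that every bounded Lipschitz solution of $\pa_tu+b\cdot\nabla u=\Delta u$ in $\R^2\times(t-\rho^2,t]$ satisfies
\[
|u(x,t)-u(y,t)|\le C(|x-y|/\rho)^{\alpha_0}\sup|u| .
\]
\end{lemma}

Indeed, $b=\nabla^\perp\psi$ with $\|\psi(t)\|_{BMO(\R^2)}\le CK$ by Poincar\'e's inequality. The equation therefore reads $\pa_tu=\dv((\mathrm{Id}+A)\nabla u)$ with a skew-symmetric $A\in L^\infty(BMO)$. The estimate is the usual consequence of the Harnack inequality \cite[Theorem 1.1]{SSSZ}, whose constant depends only on $\|A\|_{L^\infty(BMO)}$.

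\begin{lemma}[Maximal regularity; see, e.g., \cite{RRS}]\label{maxreg}
Let $1<\beta,q<\infty$. If $\pa_tu-\Delta u=h$ in $Q_T$ and $h$ has zero spatial mean, then
\[
\|\pa_tu\|_{L^\beta(I;L^q)}+\|\nabla^2u\|_{L^\beta(I;L^q)}\le C\big(\|h\|_{L^\beta(I;L^q)}+\|u(0)\|_{2,q}\big).
\]
\end{lemma}

Here $C$ is independent of $T$, because the heat semigroup decays exponentially on functions of zero mean. The next lemma is an inequality of Hardy type. For $d=2$ and $j\ge0$ let
\[
\Omega_j=2^{-j}\Omega,\qquad \omega_j(x)=4^j(1+2^j|x|)^{-4}.
\]

\begin{lemma}\label{hardy}
Let $g\in W^{1,2}(\Omega)$, and let $g_j$ be its mean over $\Omega_j$. Then
\[
\sum_{j\ge0}\Big(|g_{j+1}-g_j|^2+\int_\Omega\omega_j|g-g_j|^2\dx\Big)\le C\|\nabla g\|_2^2 .
\]
\end{lemma}
\begin{proof}
Put $o_j=2^j\|g-g_j\|_{L^2(\Omega_j)}$. By the Sobolev--Poincar\'e inequality,
\[
o_j\le C2^j\|\nabla g\|_{L^1(\Omega_j)}\le C\sum_{i\ge j}2^{j-i}\|\nabla g\|_{L^2(\Omega_i\setminus\Omega_{i+1})}.
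\]
Young's convolution inequality gives $\sum o_j^2\le C\|\nabla g\|_2^2$. Next, $|g_{j+1}-g_j|\le2o_j$ and $\omega_j\le C\sum_{i=0}^j4^{i-j}4^i\mathbf 1_{\Omega_i}$ on $\Omega$. Hence
\[
\Big(\int_\Omega\omega_j|g-g_j|^2\dx\Big)^{1/2}\le C\sum_{i=0}^j2^{i-j}\sum_{l=i}^jo_l\le C\sum_{l=0}^j2^{l-j}o_l ,
\]
and the convolution inequality applies again.
\end{proof}

We now state the main results. A strong solution is one that satisfies \eqref{mom}--\eqref{con} almost everywhere and attains its initial values in $L^2$.

\begin{theorem}\label{main}
Let $d=2$, let $T>0$ be arbitrary, and let $p$ be Lipschitz continuous and satisfy \eqref{range}. Let $2<q_0<\infty$, and put $q_1=2$ if $p^+\le2$ and $q_1=q_0$ otherwise. Assume that $\dv v_0=0$ and
\[
\mathcal D:=\|v_0\|_{2,q_1}+\|c_0\|_{2,q_0}+\|f\|_{L^1(I;W^{1,2})}+\|f\|_{L^\infty(I;W^{1,2})}+\|\pa_tf\|_{L^1(I;L^2)}<\infty .
\]
\begin{enumerate}
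\item[(i)] The system \eqref{mom}--\eqref{con} has a strong solution on all of $I$. For every $\beta<\infty$,
\begin{gather*}
v\in L^\infty(I;W^{1,2}_{\dv})\cap L^\beta(I;W^{2,2}),\qquad c\in L^\infty(I;W^{1,\infty})\cap L^\beta(I;W^{2,q_0}),\\
\pa_tv,\ \pa_tc\in L^\infty(I;L^2),\qquad \nabla S(c,Dv),\ \nabla\pi\in L^\beta(I;L^2).
\end{gather*}
Moreover $\|Dv(t)\|_\infty\le C_\kappa\min\{t,1\}^{-\kappa}$ for every $\kappa\in(0,1]$, where $C_\kappa$ depends on $T$ only through $\mathcal D$.
\item[(ii)] If $p$ and $f$ are smooth, then the solution is smooth in $\Omega\times(0,T]$. If $v_0$ and $c_0$ are smooth as well, it is smooth in $\Omega\times[0,T]$.
\item[(iii)] If $p$ is smooth and $f=0$, then $(v,c)$ converges to $(0,\int_\Omega c_0\dx)$ as $t\to\infty$, exponentially fast in every $C^m(\Omega)$.
\end{enumerate}
\end{theorem}

We call $(v,c)$ a \emph{Leray--Hopf solution} if
\[
v\in L^\infty(I;L^2_{\dv}),\qquad Dv,\ |Dv|^{p(c)}\in L^1(Q_T),\qquad c\in L^\infty(Q_T)\cap L^2(I;W^{1,2}),
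\]
the equations and initial conditions hold in the sense of distributions (with solenoidal test functions in \eqref{mom}), and for a.e.\ $t\in I$
\[
\frac12\|v(t)\|_2^2+\int_0^t\!\!\int_\Omega S(c,Dv):Dv\dx\ds\le\frac12\|v_0\|_2^2+\int_0^t\!\!\int_\Omega f\cdot v\dx\ds .
\]

\begin{theorem}\label{unique}
Under the assumptions of Theorem \ref{main}, every Leray--Hopf solution with data $(v_0,c_0,f)$ coincides with the strong solution.
\end{theorem}

\begin{remark}
The hypotheses of the two-dimensional local theorem \cite[Theorem 6.1]{CKK2} imply ours, and the solutions constructed there are Leray--Hopf solutions. All of them therefore extend to the whole interval $I$. No relation between $p^-$ and $p^+$ is needed in either theorem.
\end{remark}

\section{Smooth solutions and uniform estimates}\label{sec:est}
Throughout this section $p$, $f$, $v_0$ and $c_0$ are smooth.

\subsection{Galerkin approximation and local smooth solutions}\label{sec:loc}
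In this subsection $d\in\{2,3\}$. Write $U=(c,Dv)$ and $Y_m=\|v\|_{m,2}^2+\|c\|_{m,2}^2$.

\begin{lemma}\label{high}
Let $m\ge2$ and $d<q<\infty$. A smooth solution with $\|U\|_\infty\le K$ satisfies
\begin{equation}\label{Ym}
\ddt Y_m+kY_{m+1}\le C\Big(1+\|\nabla U\|_q^{\frac{2q}{q-d}}\Big)Y_m+\|f\|_{m,2}^2 ,
\end{equation}
where $k$ and $C$ depend only on $K$, $m$, $q$, $\nu_0$ and the function $p$.
\end{lemma}
\begin{proof}
Apply $\pa_x^\gamma$, $|\gamma|\le m$, to \eqref{mom} and \eqref{con}, and test with $\pa^\gamma v$ and $\pa^\gamma c$. Since $\|v\|_\infty\le CK$, we have $\|v\otimes v\|_{m,2}^2+\|cv\|_{m,2}^2\le CY_m$. The convective terms thus contribute at most $\epsilon Y_{m+1}+C_\epsilon Y_m$. For $\gamma=0$ we use $S:Dv\ge k|Dv|^2$. For $\gamma=\gamma'+e_i$ we write
\[
\pa^\gamma S(U)=\pa^{\gamma'}\big(S'(U)\pa_iU\big)=S'(U)\pa^\gamma U+R_\gamma .
\]
By \eqref{P1}, $S'(U)\pa^\gamma U:\pa^\gamma Dv\ge k|\pa^\gamma Dv|^2-C|\pa^\gamma c|^2$. The remainder vanishes if $|\gamma|=1$. Otherwise it is a sum of products of a derivative of $\nabla(S'(U))$ and a derivative of $\nabla U$, of total order $|\gamma|-2$. Let $\frac1q+\frac1{\tilde q}=\frac12$. The Gagliardo--Nirenberg inequality, in the form of Moser's product and composition estimates, gives
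\begin{align*}
\|R_\gamma\|_2&\le C\|\nabla(S'(U))\|_q\|\nabla U\|_{m-2,\tilde q}+C\|\nabla U\|_q\|\nabla(S'(U))\|_{m-2,\tilde q}\\
&\le C\|\nabla U\|_q\|U\|_{m-1,\tilde q}\le C\|\nabla U\|_q\,Y_m^{\frac12-\frac d{2q}}\,Y_{m+1}^{\frac d{2q}} .
\end{align*}
Summing over $\gamma$ and using Young's inequality proves \eqref{Ym}.
\end{proof}

The same computation applies to the Fourier--Galerkin approximations of $(v,c)$, because the projections commute with derivatives. Since $\|U\|_{1,\infty}\le CY_4^{1/2}$, the case $m=4$ bounds $Y_4$ for a time depending only on upper bounds for $Y_4(0)$ and $\sup_t\|f\|_{4,2}$. On that interval \eqref{Ym} is linear in each higher $Y_m$, and the equations bound the time derivatives. By the Arzel\`a--Ascoli theorem we obtain a local smooth solution. It is unique by Lemma \ref{stab} below, whose proof does not use the existence theory, and \emph{it can be continued as long as $Y_4$ stays bounded}.

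\subsection{A priori estimates}\label{sec:apr}
For the rest of this section $d=2$, and $(v,\pi,c)$ is a smooth solution on $[0,T']$ with $T'\le T$. Suprema and integrals in time are taken over this interval. Constants depend only on $\nu_0$, $p^\pm$, the Lipschitz constant of $p$, $q_0$, $\mathcal D$ and the exponents appearing in the statements. In particular, they do not depend on $T'$.

Since $S:Dv=2\nu_0|V|^2$, the energy identity and the maximum principle give
\begin{equation}\label{energy}
\sup_t\|v\|_2+\sup_t\|c\|_\infty+\int\|V\|_2^2\dt\le C .
\end{equation}
Define the finite numbers
\[
\Lambda=\sup_t\|\Db\|_2\ge1,\qquad\Theta=1+\sup_t\|\nabla c\|_\infty .
\]

\begin{lemma}\label{sub}
There is a constant $\alpha\in(0,\frac12)$ such that $\Theta\le C\Lambda^{1-\alpha}$.
\end{lemma}
\begin{proof}
We first bound the H\"older norm of $c$ up to the initial time. Given $\rho\in(0,1]$, extend $v$ by zero to negative times, and let $u$ solve $\pa_tu+v\cdot\nabla u=\Delta u$ with $u(-\rho^2)=c_0$. Then $\|u(0)-c_0\|_\infty\le C\rho\|\nabla c_0\|_\infty$. By the maximum principle, $|u|\le C$, and $|u-c|\le C\rho$ for $t\ge0$. Lemma \ref{holder} and \eqref{energy} yield
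\[
|c(x,t)-c(y,t)|\le C(|x-y|/\rho)^{\alpha_0}+C\rho .
\]
Choosing $\rho=|x-y|^{1/2}$ for $|x-y|\le1$, we get $\sup_t[c(t)]_{C^\alpha}\le C$ with $\alpha=\alpha_0/2$.

Now let $h\in(0,1]$ and $t_1=\max\{0,t-h\}$. Duhamel's formula reads
\[
\nabla c(t)=\nabla e^{(t-t_1)\Delta}c(t_1)-\int_{t_1}^t\nabla e^{(t-s)\Delta}(v\cdot\nabla c)(s)\ds .
\]
The first term is bounded by $\|\nabla c_0\|_\infty$ if $t_1=0$, and by $Ch^{(\alpha-1)/2}[c(t_1)]_{C^\alpha}$ otherwise. For the second we use $\|\nabla e^{s\Delta}g\|_\infty\le Cs^{-3/4}\|g\|_4$ and Ladyzhenskaya's inequality $\|v\|_4^2\le C\|v\|_2\|\nabla v\|_2\le C\Lambda$. Thus
\[
\Theta\le Ch^{\frac{\alpha-1}2}+Ch^{\frac14}\Lambda^{\frac12}\Theta .
\]
Take $h=k\Lambda^{-2}$, with $k$ so small that the last term is at most $\Theta/2$.
\end{proof}

The strict sublinearity in Lemma \ref{sub} is what makes the next estimate global.

\begin{lemma}\label{ens}
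We have $\Lambda+\Theta+\int G\dt\le C$.
\end{lemma}
\begin{proof}
Test \eqref{mom} with $-\Delta v$. The convective term vanishes on the two-dimensional torus. By \eqref{chain} and $|V|\le\zeta$,
\begin{equation}\label{slice}
kG\le\int_\Omega(\pa_tv-f)\cdot\Delta v\dx+C\Theta^2\|\zeta\|_2^2 .
\end{equation}
The integral is at most $-\ddt\|\Db\|_2^2+C\|\nabla f\|_2\Lambda$. Hence $N:=\Lambda^2+\int G\dt$ satisfies
\[
N\le C\Lambda+C\Theta^2\iint\zeta^2\dx\dt .
\]
We have $\zeta^2\le C|V|^2\Db^{\alpha/3}$ and $\int_\Omega|V|^2\Db\dx\le\Lambda\|V\|_4^2\le C\Lambda G$. H\"older's inequality and \eqref{energy} therefore give
\[
\iint\zeta^2\dx\dt\le C\Big(\iint|V|^2\dx\dt\Big)^{1-\frac\alpha3}\Big(\iint|V|^2\Db\dx\dt\Big)^{\frac\alpha3}\le C\big(N^{\frac32}\big)^{\frac\alpha3}=CN^{\frac\alpha2}.
\]
Since $\Theta^2\le CN^{1-\alpha}$ by Lemma \ref{sub}, we arrive at $N\le CN^{1/2}+CN^{1-\alpha/2}$. So $N\le C$, and then $\Theta\le C$.
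\end{proof}

We turn to the time derivatives.

\begin{lemma}\label{time}
For every $\beta\in[2,\infty)$,
\begin{gather}
\int\big(\|\pa_tc\|_{q_0}^\beta+\|\nabla^2c\|_{q_0}^\beta\big)\dt\le C,\label{ct}\\
\sup_t\big(\|\pa_tv\|_2+\|\pa_tc\|_2\big)+\int\big(\cJ+\|\pa_tV\|_2^2\big)\dt\le C,\label{vt}\\
|c(x,t)-c(y,s)|\le C\big(|x-y|+|t-s|^{1/2}\big),\label{clip}\\
G(t)\le C\mu(t)^{2-p_*}.\label{Gmu}
\end{gather}
\end{lemma}
\begin{proof}
Let $w=\pa_tv$ and $r=4/(4-p_*)$. For any $g$, H\"older's inequality gives
\[
\|g\|_r^2\le\|\Db\|_2^{2-p_*}\int_\Omega\Db^{p_*-2}|g|^2\dx .
\]
By Lemma \ref{ens} and the Sobolev and Korn inequalities, it follows that
\begin{equation}\label{Lr}
\|\nabla v\|_2^2\le C\|\nabla Dv\|_r^2\le C\cI,\qquad\|\nabla w\|_r^2\le C\cJ .
\end{equation}
In particular $\|v\cdot\nabla c\|_{q_0}^\beta\le C\|\nabla v\|_2^\beta\le C\cI$, and Lemma \ref{maxreg} gives \eqref{ct}.

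For $2\le q<\infty$ put $\delta_q=1/(qp^+)$. Since $|V|\le\Db^{p^+/2}$, we have $\zeta\le C|V|^{1-\delta_q}\Db^{1/q}$, and so
\begin{equation}\label{zeta}
\|\zeta\|_q^2\le C\|V\|_{2q}^{2(1-\delta_q)}\Lambda^{2/q}\le CG^{1-\delta_q}.
\end{equation}
Differentiate \eqref{mom} in time and test with $w$. By \eqref{chain},
\[
\frac12\ddt\|w\|_2^2+k\big(\cJ+\|\pa_tV\|_2^2\big)\le C\|\zeta\,\pa_tc\|_2^2+\|\nabla v\|_2\|w\|_4^2+\|\pa_tf\|_2\|w\|_2 .
\]
With $q=2q_0/(q_0-2)$, estimate \eqref{zeta} gives $\|\zeta\pa_tc\|_2^2\le C\|\pa_tc\|_{q_0}^{2/\delta_q}+CG$, which has a bounded time integral. The Gagliardo--Nirenberg inequality $\|w\|_4\le C\|w\|_2^{1/p_*'}\|\nabla w\|_r^{1/p_*}$ and \eqref{Lr} give
\[
\|\nabla v\|_2\|w\|_4^2\le\tfrac k2\cJ+C\|\nabla v\|_2^{p_*'}\|w\|_2^2\le\tfrac k2\cJ+C\cI\|w\|_2^2 .
\]
To bound the initial value, note that by \eqref{P1}
\begin{equation}\label{gradS}
|\nabla S(c,Dv)|\le C\Db^{p(c)-2}|\nabla Dv|+C\Db^{p^+}|\nabla c| .
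\end{equation}
At $t=0$ this is bounded in $L^2$: we use $Dv_0\in L^4$ if $p^+\le2$, and $Dv_0\in L^\infty$ otherwise. Applying $\PP$ to \eqref{mom} gives $\|w(0)\|_2\le C$. Gr\"onwall's inequality, with the integrable coefficient $C\cI+C\|\pa_tf\|_2$, now bounds all the terms of \eqref{vt} except $\|\pa_tc\|_2$. For that term we use
\[
\frac12\ddt\|\pa_tc\|_2^2+\|\nabla\pa_tc\|_2^2\le\Theta\|w\|_2\|\pa_tc\|_2,
\]
together with $\|\pa_tc(0)\|_2\le C$ and Poincar\'e's inequality. This proves \eqref{vt}.

The inequality $\|g\|_\infty^2\le C\|g\|_2\|\nabla g\|_\infty$, applied to the mean-free function $g=c(t)-c(s)$, gives \eqref{clip}. Finally, $\|\Delta v\|_2^2\le C\mu^{2-p_*}\cI$. So \eqref{slice}, \eqref{vt} and \eqref{zeta} yield
\[
G\le C\mu^{\frac{2-p_*}2}G^{\frac12}+CG^{1-\delta_2},
\]
which implies \eqref{Gmu} because $\mu\ge1$.
\end{proof}

\subsection{Boundedness of the shear rate}

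\begin{lemma}\label{lip}
For every $\kappa\in(0,1]$ we have $\mu(t)\le C\min\{t,1\}^{-\kappa}$.
\end{lemma}
\begin{proof}
Let $\min\{t,1\}^\kappa\Db(x,t)$ attain its maximum at $(x_0,t_0)$. After a translation, $x_0=0$. Put $M=\Db(0,t_0)$. We may assume that the maximum exceeds $2$. Then
\[
M\ge2,\qquad t_0\ge M^{-1/\kappa},\qquad\Db\le2M\quad\text{on }\Omega\times[t_0/2,t_0].
\]
It suffices to bound $M$. We suppose that $M$ is large and derive a contradiction. All constants below are independent of $M$.

\medskip\noindent\emph{Step 1: Normalization.} Set
\[
p_0=p(c(0,t_0)),\quad\lambda=M^{p_0-2}\ge M^{-1},\quad\varepsilon=M^{1-p_*},\quad\Gamma=2p^++1+\tfrac1\kappa .
\]
We use the backward time $s=t_0-t\in[0,s_0]$, where $s_0=t_0/2$, and regard
\[
X=M^{-1}Dv,\qquad W=M^{-p_0/2}V,\qquad\widetilde S=M^{1-p_0}S(c,Dv)
\]
as functions of $(x,s)$. Then $|X|\le2$ and $|X(0,0)|\ge\frac34$. Since $p_0\ge p_*$, estimates \eqref{Gmu} and \eqref{vt} give
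\begin{equation}\label{small}
\|W(\cdot,0)\|_{1,2}^2+\frac1\lambda\int_0^{s_0}\|\pa_sW\|_2^2\ds\le CM^{2-p_*-p_0}+CM^{2-2p_0}\le C\varepsilon^2 .
\end{equation}
Note that $\varepsilon\to0$ as $M\to\infty$, because $p_*>1$.

On symmetric matrices define
\[
\Phi(B)=(M^{-2}+|B|^2)^{\frac{p_0-2}4}B,\qquad\Sigma(B)=2\nu_0(M^{-2}+|B|^2)^{\frac{p_0-2}2}B .
\]
Replacing $c$ by $c(0,t_0)$ turns $W$ into $\Phi(X)$ and $\widetilde S$ into $\Sigma(X)$. The error in either case is at most $CM^{p^+}|c-c(0,t_0)|$. By \eqref{clip} and the boundedness of $c$,
\begin{equation}\label{freeze}
|W-\Phi(X)|^2+|\widetilde S-\Sigma(X)|\le CE,\qquad E(x,s):=M^{2p^+}\big(|x|+s^{1/2}\big).
\end{equation}

\medskip\noindent\emph{Step 2: A stopping scale.} The map $\Phi$ is a homeomorphism, and $|\Phi(B)|$ is comparable to $|B|^{p_0/2}$ for $|B|\ge\frac12$. Let $W_j$ be the mean of $W(\cdot,0)$ over $\Omega_j$, and let $B_j=\Phi^{-1}(W_j)$. Then $B_j\to X(0,0)$ as $j\to\infty$.

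Let $j_0$ be the least integer with $2^{j_0/2}\ge M^{\Gamma+1}$. By Lemma \ref{hardy} and \eqref{small},
\[
|W_{j_0}|\le|W_0|+\sum_{j<j_0}|W_{j+1}-W_j|\le C\varepsilon\sqrt{j_0}\le C\varepsilon\sqrt{\log M}.
\]
Hence $|B_{j_0}|<\frac12$ for large $M$. Also $|W_j|\le C$ for $j\ge j_0$, by \eqref{freeze}. Consequently there are an index $j_1>j_0$ and a constant $C_1\ge2$ such that
\begin{equation}\label{stop}
|B_{j_1-1}|<\tfrac12,\qquad\tfrac12\le|B_j|\le C_1\quad\text{for all }j\ge j_1 .
\end{equation}

For $\frac12\le|B|\le C_1$ and $|Z|\le2$ we have
\begin{equation}\label{alg}
|Z-B|\le C|\Phi(Z)-\Phi(B)|,\qquad|\Sigma(Z)-\Sigma(B)-\Sigma'(B)(Z-B)|\le C|Z-B|^2 .
\end{equation}
Indeed, $\Phi'$ is positive definite everywhere, and $\Phi'\ge k$ on $\{\frac14\le|\cdot|\le C_1\}$. This set contains a fixed fraction of the segment from $B$ to $Z$, so $(\Phi(Z)-\Phi(B)):(Z-B)\ge k|Z-B|^2$. The second inequality is Taylor's formula if $|Z-B|\le\frac14$, and otherwise it holds because its left side is bounded.

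For $j\ge j_1$ put $A_j=\Sigma'(B_j)$ and $R_j=\widetilde S-\Sigma(B_j)-A_j(X-B_j)$. Then $k\le A_j\le C$, and \eqref{freeze} and \eqref{alg} give
\begin{equation}\label{quad}
|X-B_j|^2+|R_j|\le C|W-W_j|^2+CE\qquad\text{on }\Omega\times[0,s_0].
\end{equation}

\medskip\noindent\emph{Step 3: Linearization at the scale $2^{-j}$.} Fix $\chi\in C_c^\infty(\R^2)$ equal to $1$ near the origin. Let $P_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\xi)$, and let $\Pi_j=P_{j+1}-P_j$.

The Fourier coefficients of a planar solenoidal field are parallel to $\xi^\perp$. On such fields the operator $-\PP\dv(A_jD\,\cdot)$ therefore acts as the scalar multiplier $\mathcal L_j$ with symbol
\[
a_j(\xi)=A_jF(\xi):F(\xi),\qquad F(\xi)=\frac{\xi\otimes\xi^\perp+\xi^\perp\otimes\xi}{2|\xi|}.
\]
This symbol is homogeneous of degree two, satisfies $a_j\ge k|\xi|^2$, and is smooth away from the origin, uniformly in $j\ge j_1$. With $g=f-(v\cdot\nabla)v$, equation \eqref{mom} becomes
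\[
\pa_tv+\lambda\mathcal L_jv=\PP(M\lambda\dv R_j+g).
\]
Duhamel's formula gives
\begin{equation}\label{duh}
\Pi_jX(\cdot,0)=e^{-\lambda s_0\mathcal L_j}\Pi_jX(\cdot,s_0)+\int_0^{s_0}e^{-\lambda s\mathcal L_j}\Pi_jD\PP\big(\lambda\dv R_j+M^{-1}g\big)\ds .
\end{equation}

Let $\theta_j=\lambda4^j$. If $\sigma$ is a multiplier whose symbol is homogeneous of degree $n$ and smooth away from the origin, then the kernel of $e^{-\lambda s\mathcal L_j}\Pi_j\sigma$ is bounded on $\Omega$ by
\[
C2^{nj}e^{-k\theta_js}\omega_j(x).
\]
To see this, substitute $\xi=2^j\eta$. The symbol is then supported in a fixed annulus, and its $\eta$-derivatives of order at most four are bounded by $C2^{nj}e^{-k\theta_js}$. Integration by parts bounds the kernel on $\R^2$, and summation over the periods preserves the bound.

We apply this to \eqref{duh} with $n=0,2,1$ and obtain
\[
|\Pi_jX(0,0)|\le Ce^{-k\theta_js_0}+C\int_0^{s_0}\theta_je^{-k\theta_js}\int_\Omega\omega_j\Big(|R_j|+\frac{|g|}{M\lambda2^j}\Big)\dx\ds .
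\]
Here $\|g\|_4\le\|f\|_4+\|v\|_8\|\nabla v\|_8\le CM$ and $\|\omega_j\|_{4/3}\le C2^{j/2}$, so the term with $g$ contributes at most $CM2^{-j/2}$. Furthermore,
\[
e^{-k\theta_js_0}\le\frac C{\theta_js_0}\le CM^{1+\frac1\kappa}4^{-j},\qquad
\int_0^{s_0}\theta_je^{-k\theta_js}\int_\Omega\omega_jE\dx\ds\le CM^{2p^++1}2^{-j}.
\]
In view of \eqref{quad}, we conclude that
\begin{equation}\label{piece}
|\Pi_jX(0,0)|\le Cb_j+CM^\Gamma2^{-j/2},\qquad b_j:=\int_0^{s_0}\theta_je^{-k\theta_js}\int_\Omega\omega_j|W-W_j|^2\dx\ds .
\end{equation}

\medskip\noindent\emph{Step 4: Summation.} Let $H(s)$ be the mean of $\|\pa_sW\|_2$ over $(0,s)$. Since $\omega_j\le4^j$,
\[
\int_\Omega\omega_j|W(x,s)-W_j|^2\dx\le2\int_\Omega\omega_j|W(x,0)-W_j|^2\dx+2\cdot4^js^2H(s)^2 .
\]
The dyadic sum $\sum_j(\theta_js)^2e^{-k\theta_js}$ is bounded uniformly in $s$ and $\lambda$. Lemma \ref{hardy}, Hardy's inequality in $s$, and \eqref{small} therefore give
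\[
\sum_{j\ge j_1}b_j\le C\|\nabla W(\cdot,0)\|_2^2+\frac C\lambda\int_0^{s_0}H^2\ds\le C\varepsilon^2 .
\]
By \eqref{piece} and the choice of $j_0$,
\[
|X(0,0)-P_{j_1}X(0,0)|\le\sum_{j\ge j_1}|\Pi_jX(0,0)|\le C\varepsilon^2+CM^{-1}.
\]
The kernel of $P_{j_1}$ has integral one and is bounded by $C\omega_{j_1}$. Hence \eqref{quad}, Lemma \ref{hardy} and \eqref{small} yield
\[
|P_{j_1}X(0,0)-B_{j_1}|^2\le C\int_\Omega\omega_{j_1}|X(x,0)-B_{j_1}|^2\dx\le C\varepsilon^2+CM^{-1}.
\]
Finally, $|B_{j_1}-B_{j_1-1}|\le C|W_{j_1}-W_{j_1-1}|\le C\varepsilon$ by \eqref{alg} and Lemma \ref{hardy}. Combining these three bounds with \eqref{stop}, we get
\[
\tfrac34\le|X(0,0)|\le\tfrac12+C\big(M^{1-p_*}+M^{-1/2}\big),
\]
which is false for large $M$.
\end{proof}

\subsection{Estimates of higher order}
In this subsection constants may also depend on $\tau$.

\begin{lemma}\label{all}
For $\tau\in(0,1)$ and $m\ge2$ we have $\sup_{\tau\le t\le T'}Y_m\le C_{m,\tau}$. The constant may depend in addition on the derivatives of $p$ and on $\sup_t\|f\|_{m,2}$, but not on $T'$ or on higher norms of the initial data.
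\end{lemma}
\begin{proof}
By Lemma \ref{lip}, $U$ is bounded for $t\ge\tau$. Thus the symmetric tensor $A=\pa_DS(c,Dv)$ satisfies $a\le A\le a^{-1}$ there, for some $a=a(\tau)\in(0,1)$. We use Meyers' perturbation argument \cite{Mey} at each fixed time.

Let $\mathcal Q$ be the $L^2$-orthogonal projection of symmetric matrix fields onto $\{Du:u\in W^{1,2}_{\dv}\}$. Its symbol is the projection onto $F(\xi)$, so it is bounded on $L^4$. By the Riesz--Thorin theorem we can choose $q\in(2,4]$ with $(1-a^2)\|\mathcal Q\|_{L^q\to L^q}<1$.

The field $h=\pa_tv+\PP((v\cdot\nabla)v-f)$ is solenoidal, so $\pa_ih=\dv(h\otimes e_i+e_i\otimes h)$. Differentiating the equation $\PP\dv S=h$ in $x_i$ gives
\[
\mathcal Q(A\,\pa_iDv)=\mathcal QH_i,\qquad H_i=h\otimes e_i+e_i\otimes h-\pa_cS\,\pa_ic .
\]
Consequently $\pa_iDv=\mathcal Q\big((\mathrm{Id}-aA)\pa_iDv\big)+a\mathcal QH_i$. Since $\mathrm{Id}-aA$ has operator norm at most $1-a^2$, the first term can be absorbed in $L^q$. We obtain $\|\nabla U\|_q\le C(1+\|\pa_tv\|_q)$. By interpolation and \eqref{vt},
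\[
\|\nabla U\|_q^{\frac{2q}{q-2}}\le C+C\|\pa_tv\|_2^{\frac4{q-2}}\|\nabla\pa_tv\|_2^2\le C(1+\cJ)\qquad\text{for }t\ge\tau .
\]
So the coefficient in \eqref{Ym} has a bounded integral over each subinterval of $[\tau,T']$ of length at most one.

We now argue by induction on $m$. Suppose that, for every $\tau$, the integrals of $Y_m$ over such subintervals are uniformly bounded. For $m=2$ this follows from Lemma \ref{ens}, Lemma \ref{lip} and \eqref{ct}. Given $t\ge2\tau$, choose $t_1\in(t-\tau,t)$ with $Y_m(t_1)\le C/\tau$. Gr\"onwall's inequality applied to \eqref{Ym} gives $Y_m(t)\le C$. Integrating \eqref{Ym} then gives the induction hypothesis for $m+1$ on $[2\tau,T']$. As $\tau$ is arbitrary, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:ex}
Suppose first that $p$, $f$, $v_0$ and $c_0$ are smooth. Section \ref{sec:loc} provides a local smooth solution. By Lemma \ref{all}, $Y_4$ remains bounded on its maximal interval of existence. Hence the solution is smooth on all of $[0,T]$.

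For general data, extend $f$ constantly in time outside $I$, and mollify $p$, $f$, $v_0$ and $c_0$. This preserves \eqref{range} and the Lipschitz bound for $p$, and keeps $\mathcal D$ bounded. Any of these functions that is already smooth is left unchanged. Let $(v^n,\pi^n,c^n)$ be the corresponding smooth solutions on $I$, and let $S^n$ and $\mu^n$ be the associated stresses and maximal shear rates.

Lemmas \ref{ens}, \ref{time} and \ref{lip} hold uniformly in $n$. Since $\kappa$ is arbitrary, $\mu^n$ is bounded in $L^\beta(I)$ for every $\beta<\infty$. By \eqref{Gmu}, \eqref{gradS} and \eqref{mom},
\[
\|v^n\|_{2,2}\le C\mu^n,\qquad\|S^n\|_{1,2}+\|\nabla\pi^n\|_2\le C(\mu^n)^{p^++1}.
\]
The approximations are therefore bounded in all the spaces listed in (i), and a subsequence converges weakly or weakly-$*$ in each of them.

By the Aubin--Lions lemma we may assume that $v^n\to v$ in $L^2(I;W^{1,2})$ and $Dv^n\to Dv$ a.e. By \eqref{clip} we may assume that $c^n\to c$ uniformly. The mollified exponents converge uniformly, so $S^n\to S(c,Dv)$ a.e. This identifies the weak limits of all the nonlinear terms, and \eqref{mom}--\eqref{con} hold a.e.\ in $Q_T$. The initial values are attained because $(v^n,c^n)$ converges weakly in $W^{1,2}(I;L^2)$. The bound of Lemma \ref{lip} passes to the limit as well. This proves (i).

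If $p$ and $f$ are smooth, Lemma \ref{all} also holds uniformly in $n$. All spatial derivatives of $v$ and $c$ are then bounded for $t\ge\tau>0$, and the equations give the same for the pressure and for all time derivatives. Together with the first paragraph, this proves (ii).

If moreover $f=0$, none of the bounds depends on $T$. By Theorem \ref{unique}, whose proof uses only (i), the solutions for different $T$ define one solution on $[0,\infty)$. It satisfies $\sup_{t\ge1}Y_m<\infty$ for all $m$. For $t\ge1$ we have $\|V\|_2^2\ge k\|v\|_2^2$, so the energy identities show that $\|v\|_2$ and $\|c-\int_\Omega c_0\dx\|_2$ decay exponentially. Interpolation with the bounds on $Y_m$ proves (iii). \qed

\section{Proof of Theorem \ref{unique}}\label{sec:un}
The theorem follows from the next stability estimate, since $\mu\in L^\beta(I)$ for every $\beta<\infty$.

\begin{lemma}\label{stab}
Let $(v_1,c_1)$ be the solution of Theorem \ref{main}(i), or a smooth solution in dimension $d\in\{2,3\}$, and let $\mu$ be formed with $v_1$. Let $(v_2,c_2)$ be a Leray--Hopf solution with the same force. Then $y=\|v_2-v_1\|_2^2+\|c_2-c_1\|_2^2$ satisfies, for a.e.\ $t$,
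\[
y(t)\le y(0)\exp\Big(C\int_0^t\big(\mu^{p^+p_*'}+\|\nabla c_1\|_\infty\big)\ds\Big),
\]
where $C$ depends only on the constitutive law and on a bound for $\|c_2-c_1\|_{L^\infty(Q_T)}$.
\end{lemma}
\begin{proof}
Write $u=v_2-v_1$, $z=c_2-c_1$ and $S_i=S(c_i,Dv_i)$. We have $v_2\otimes v_2\in L^\infty(I;L^1)$ and $S_2\in L^{(p^+)'}(Q_T)$, while $\pa_tv_1\in L^\infty(I;L^2)$ and $|Dv_1|\le\mu\in L^{p^+}(I)$. By spatial mollification and dominated convergence, $v_1$ is an admissible test function in the equation for $v_2$. The equation for $v_1$ holds in $L^2(Q_T)$, so it may be tested with $v_1$ and with $v_2$. Combining these identities with the energy inequality for $v_2$ gives
\begin{equation}\label{rel}
\frac12\|u(t)\|_2^2+\int_0^t\!\!\int_\Omega(S_2-S_1):Du\dx\ds\le\frac12\|u(0)\|_2^2-\int_0^t\!\!\int_\Omega u\otimes u:Dv_1\dx\ds .
\end{equation}
The last term is at most $\int_0^t\mu\|u\|_2^2\ds$.

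By \eqref{P2} and \eqref{P1},
\[
\big(S_2-S(c_2,Dv_1)\big):Du\ge k(\mu+|Du|)^{p_*-2}|Du|^2,\qquad|S(c_2,Dv_1)-S_1|\le C\mu^{p^+}|z| .
\]
The lower bound is at least $k|Du|^2/(2\mu)$ where $|Du|\le\mu$, and at least $k|Du|^{p_*}/2$ elsewhere. Applying Young's inequality in each case, we find
\[
(S_2-S_1):Du\ge-C\mu^{2p^++1}|z|^2-C\mu^{p^+p_*'}|z|^{p_*'}\ge-C\mu^{p^+p_*'}|z|^2 ,
\]
because $p_*'\ge3$ and $z$ is bounded.

Next, $\pa_tz+\dv(zv_2)-\Delta z=-u\cdot\nabla c_1$. Since $zv_2\in L^2(Q_T)$, we may test with $z$, and the transport term vanishes. Thus
\[
\frac12\|z(t)\|_2^2\le\frac12\|z(0)\|_2^2+\int_0^t\|\nabla c_1\|_\infty\|u\|_2\|z\|_2\ds .
\]
Add this to \eqref{rel} and apply Gr\"onwall's inequality.
\end{proof}

\section{Three-dimensional problem}\label{sec:3d}
A planar solution, extended independently of $x_3$ and with zero third velocity component, solves the three-dimensional system. We show that the flows near it are globally regular. For Newtonian fluids, results of this kind go back to \cite{PRST}.

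\begin{theorem}\label{three}
Let $d=3$ and $f=0$, and let $p$ be smooth and satisfy \eqref{range}. Let $(v_0^*,c_0^*)$ be any smooth planar data. For every $R>0$ there is $\epsilon>0$ such that all smooth data with $\dv v_0=0$ and
\[
\|v_0\|_{4,2}+\|c_0\|_{4,2}\le R,\qquad\|v_0-v_0^*\|_2+\|c_0-c_0^*\|_2\le\epsilon
\]
generate a smooth solution on $\Omega\times[0,\infty)$. It is unique among Leray--Hopf solutions.
\end{theorem}
\begin{proof}
Let $(v^*,c^*)$ be the planar solution. By Theorem \ref{main}, its norm $Y_4^*$ is bounded on $[0,\infty)$, so $K:=1+\sup_t\|U^*\|_{1,\infty}$ is finite. Let $(v,c)$ be the local smooth solution of Section \ref{sec:loc}, and put $y=\|v-v^*\|_2^2+\|c-c^*\|_2^2$. The inequality $\|g\|_{2,\infty}\le C\|g\|_2^{1/8}\|g\|_{4,2}^{7/8}$ gives
\begin{equation}\label{close}
\|U-U^*\|_{1,\infty}\le Cy^{1/16}(Y_4+Y_4^*)^{7/16}.
\end{equation}
Let $[0,t_1)$ be the maximal interval on which the solution exists and $\|U\|_{1,\infty}<K$. By \eqref{close}, $t_1>0$ if $\epsilon$ is small. The constants below are independent of $\epsilon$ and $t_1$.

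On $[0,t_1)$, Lemma \ref{high} and interpolation give
\[
\ddt Y_4+kY_5\le CY_4\le\tfrac k2Y_5+CY_0 .
\]
As $Y_0$ is nonincreasing and $Y_4\le Y_5$, we obtain $Y_4\le C$.

Both solutions have bounded shear rate on $[0,t_1)$, so the energy identities show that they approach their equilibria exponentially fast in $L^2$. The two equilibria differ by at most $\epsilon$. Together with Lemma \ref{stab}, this yields
\[
y(t)\le C\min\{\epsilon^2e^{Ct},\ \epsilon^2+e^{-kt}\}\qquad\text{on }[0,t_1).
\]
The right side tends to zero uniformly in $t\ge0$ as $\epsilon\to0$. For small $\epsilon$, \eqref{close} therefore gives $\|U\|_{1,\infty}\le K-\frac12$ on $[0,t_1)$. Since $Y_4$ is bounded there, the continuation criterion forces $t_1=\infty$. Uniqueness follows from Lemma \ref{stab}.
\end{proof}

\section{Conclusion}\label{sec:con}
The planar periodic problem is globally well posed for large data in the whole range $1<p^-\le p^+<\infty$, and smooth data give smooth solutions. The proof rests on the sublinear bound for $\nabla c$ in Lemma \ref{sub} and on the scale-by-scale linearization in Lemma \ref{lip}.

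Three questions are not answered here. The first is the no-slip problem, where the convective term no longer drops out of the enstrophy balance. The second is the model of \cite{BP,ABK,Ko} in which the diffusivity depends on the shear rate; the heat kernel argument of Lemma \ref{sub} does not apply to it. The third is the behavior of three-dimensional shear-thinning flows far from planar ones.

\end{document}
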